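\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{{\bf i}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\UU{{\mathcal U}}

\numberwithin{equation}{section}

\begin{document}

\title[Lifetimes of impurity states]
{Lifetimes of impurity states for operators with crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
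\maketitle

\begin{abstract}
We study $H(B,\epsilon)=(D_x-By)^2+D_y^2+\epsilon x+V(x,y)$ for an arbitrary real bounded potential $V$ with Gaussian decay. We prove that the spectrum is purely absolutely continuous for all $\epsilon>0$ outside a set which is either finite or a sequence tending to $0$. We prove the conjecture of Gyger and Martin that impurity states have finite, Gaussian long lifetimes, for all weak fields outside a small set. If $V$ has compact support, each resonance $z$ issued from a discrete eigenvalue $\mu$ of $H(B,0)$ satisfies $\epsilon^2\log|\Im z|\to-B(\mu-\Lambda)^2$, with $\Lambda$ a Landau level, as $\epsilon\to0$ outside an exponentially thin set. We also obtain a Breit--Wigner formula for the spectral shift function, and we show that exceptional fields do occur.
\end{abstract}

\section{Introduction}

An electron in the plane, subject to an impurity and to crossed constant fields of strengths $B>0$ and $\epsilon>0$, is described by the self-adjoint operator
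$$H=H(B,\epsilon)=H_0(B,\epsilon)+V(x,y),\qquad H_0=H_0(B,\epsilon)=(D_x-By)^2+D_y^2+\epsilon x$$
on $L^2(\R^2)$, where $D=-\ii\partial$. In this paper $V$ is real and measurable, and
\begin{equation}\label{eq:1.1}
|V(x,y)|\le Ce^{-2a(x^2+y^2)}\quad\text{for some } a>0.
\end{equation}
Nothing is assumed about its sign, size, symmetry or regularity. The essential spectrum of $Q=H(B,0)$ consists of the Landau levels $\Lambda_n=(2n+1)B$, $n\in\N=\{0,1,\dots\}$. The eigenfunctions corresponding to the discrete eigenvalues of $Q$ are called {\it impurity states} (see \cite{MR}, \cite{RW}). As soon as $\epsilon>0$, the absolutely continuous spectrum of $H$ fills the real line, and the basic problem is to understand what becomes of these states.\\

The first question is whether $H$ has eigenvalues. Dimassi and Petkov \cite{DP2} recorded the conjecture, coming from physics, that it has none. They proved this when $\epsilon+\partial_xV\ge c>0$. For small $\epsilon$ they excluded eigenvalues from compact intervals disjoint from $\sigma(Q)$, and in \cite{DP3} they showed that the number of eigenvalues is finite. Strong electric fields are treated in \cite{AK}, and potentials supported in a thin strip by Dimassi, Kawamoto and Petkov \cite{DKP}. Other sufficient conditions are given in \cite{AT}. Our first result shows that for every potential satisfying (\ref{eq:1.1}) the conjecture can fail only for a discrete set of fields.

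\begin{thm}
Let $B>0$ and let $V$ satisfy $(\ref{eq:1.1})$. Then the set
$$\EE=\{\epsilon>0:\ H(B,\epsilon)\ \text{has an eigenvalue}\}$$
is either finite or a sequence converging to $0$. For all other $\epsilon>0$ the spectrum of $H(B,\epsilon)$ is purely absolutely continuous.
\end{thm}

The second question is how long an impurity state lives in a weak field. Its lifetime is $(2|\Im z|)^{-1}$, where $z$ is the corresponding resonance (see Section 3 for the definition). Gyger and Martin \cite{GM} solved the model in which $V$ is a point interaction and found lifetimes of order $e^{c/\epsilon^2}$. This is in contrast with the law $e^{c/\epsilon}$ of the Stark effect \cite{HS}. They conjectured that the impurity states of general short range potentials also have finite, Gaussian long lifetimes. Ferrari and Kova\v r\'{\i}k \cite{FK} considered potentials which are analytic and of Gaussian decay in $x$ and compactly supported in $y$. They proved that $|\Im z|\le C\exp(-c\,\epsilon^{-2+\eta})$ for every $\eta>0$, and left open whether $\Im z\ne0$. For resonances in strong magnetic fields and in the semiclassical limit we refer to \cite{DP1}, \cite{KY}. Apart from the computations for point interactions, we know of no earlier lower bound for $|\Im z|$ as $\epsilon\to0$. Our main result is the following

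\begin{thm}
Let $V$ satisfy $(\ref{eq:1.1})$ and let $\mu$ be a discrete eigenvalue of $Q$ of multiplicity $N$. There are positive constants $\epsilon_0,c,C$ and a complex neighborhood of $\mu$ in which, for $0<\epsilon\le\epsilon_0$, the operator $H$ has exactly $N$ resonances $z_j=\mu+\OO(\epsilon)$. Order them so that $|\Im z_1|\ge\dots\ge|\Im z_N|$.

i) We have $|\Im z_1|\le e^{-c/\epsilon^2}$, and for all $L>0$ and $0<\epsilon_1\le\epsilon_0$,
\begin{equation}\label{eq:1.2}
\meas\bigl\{\epsilon\in\,]0,\epsilon_1]:\ |\Im z_N|\le e^{-L/\epsilon^2}\bigr\}\le Ce^{-cL}\epsilon_1 .
\end{equation}

ii) If $V$ has compact support, there are Landau levels $\Lambda_{n_1},\dots,\Lambda_{n_N}$ such that, with $\kappa_j=B(\mu-\Lambda_{n_j})^2$,
\begin{equation}\label{eq:1.3}
|\Im z_j|\le\exp\Bigl(-\frac{\kappa_j}{\epsilon^2}+\frac C\epsilon\Bigr),\qquad 0<\epsilon\le\epsilon_0,
\end{equation}
and for all $L>0$ and $0<\epsilon_1\le\epsilon_0$,
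\begin{equation}\label{eq:1.4}
\meas\Bigl\{\epsilon\in\,]0,\epsilon_1]:\ |\Im z_j|\le\exp\Bigl(-\frac{\kappa_j}{\epsilon^2}-\frac L\epsilon\Bigr)\Bigr\}\le Ce^{-cL}\epsilon_1 .
\end{equation}
\end{thm}

Applying (\ref{eq:1.4}) on dyadic intervals with $L=\epsilon_1^{-1/2}$, we find a set ${\mathcal N}$ such that $\meas({\mathcal N}\cap\,]0,\epsilon])=\OO(e^{-c/\sqrt\epsilon})$ and
\begin{equation}\label{eq:1.5}
\lim_{\epsilon\to0,\ \epsilon\notin{\mathcal N}}\epsilon^2\log|\Im z_j|=-B(\mu-\Lambda_{n_j})^2,\qquad j=1,\dots,N.
\end{equation}

Let $\xi(\lambda;B,\epsilon)$ be the spectral shift function, with the convention $\la\xi',f\ra=\tr(f(H)-f(H_0))$, $f\in C_0^\infty(\R)$. It was shown in \cite{DP2} that $\xi'$ is small in weak fields away from $\sigma(Q)$. Near the discrete spectrum of $Q$ we obtain a Breit--Wigner formula, and Theorem 2 gives the heights and widths of its peaks.

\begin{cor}
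In the setting of Theorem $2$, for small $\epsilon\notin\EE$ we have, uniformly for $\lambda$ in a fixed real neighborhood of $\mu$,
$$\xi'(\lambda;B,\epsilon)=\frac1\pi\sum_{j=1}^N\frac{|\Im z_j|}{|\lambda-z_j|^2}+\OO(e^{-c/\epsilon^2}).$$
\end{cor}

It remains to ask which Landau level appears in (\ref{eq:1.5}), and whether the exceptional sets are necessary.

\begin{thm}
Let $V_0$ be real and bounded, with compact support in $\Omega=\,]-\ell,\ell[^2$, and let $\mu$ be a simple discrete eigenvalue of the corresponding operator $Q$. There is a ball $\UU\subset L^\infty(\Omega;\R)$ centered at $V_0$ on which $\mu$ continues as a simple eigenvalue $\mu(V)$ and the following holds.

i) For $V$ in an open dense subset of $\UU$, the level $\Lambda_{n_1}$ is a Landau level nearest to $\mu(V)$.

ii) There are $V\in\UU$, arbitrarily close to $V_0$ and with $V-V_0\in C_0^\infty(\Omega)$, such that $H(B,2^{-j})$ has an eigenvalue $\lambda_j$ for every large integer $j$, and $\lambda_j\to\mu(V)$.
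\end{thm}

For instance, $\mu$ may be the lowest eigenvalue created by a shallow circular well. Thus $\EE$ can be infinite, and the conjecture of Gyger and Martin is false if no exceptional fields are allowed. We do not know whether a level other than a nearest one ever occurs for a simple eigenvalue. The Gaussian decay is essential for our proofs, which say nothing about potentials of polynomial decay.

Let us explain the method. There is one decay channel for each Landau level, and $|\Im z|$ is proportional to the sum of the squared amplitudes in these channels. For a general $V$ the amplitudes are exponentially small oscillatory integrals, and we have no asymptotic formula for them. We consider them instead as functions of $t=1/\epsilon$. After the outgoing condition is replaced by the incoming one in the channels with $\Lambda_n>\mu$, they extend holomorphically, with controlled growth, to a sector of opening {\it greater than} $\pi$. By Theorem 1, whose proof connects weak fields to strong ones, they cannot all vanish identically. The maximum principle then prevents them from being too small.

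Complex electric fields were used for the Stark effect by Herbst \cite{He}. The closest precedent for our approach is the work of Fefferman, Shapiro and Weinstein \cite{FSW} on magnetic double wells. There, analytic continuation gives lower bounds on tunneling for most values of the coupling constant, while well chosen non-radial perturbations suppress tunneling altogether (see also \cite{BFG}).\\

The paper is organized as follows. In Sect.~2 we continue the free resolvent in the energy and in the field. Theorem 1 is proved in Sect.~3. In Sect.~4 we represent the resonances as eigenvalues of a matrix and deduce Corollary 1. Theorems 2 and 3 are proved in Sects.~5 and 6, and the Appendix contains a lemma on holomorphic functions.

\section{Continuation of the resolvent}

A dilation transforms $H(B,\epsilon)$ into $B\,H(1,B^{-3/2}\epsilon)$ with a rescaled potential, and it preserves $B(\mu-\Lambda_n)^2\epsilon^{-2}$. Hence we assume that $B=1$. Conjugation by $e^{\ii(xy-\epsilon y/2)}$ transforms $H$ into $P+\epsilon^2/4$, where
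$$P=P_0+V,\qquad P_0=Q_0+\epsilon X,\qquad Q_0=D_x^2+(D_y+x)^2,\qquad X=-D_y .$$
The real constant $\epsilon^2/4$ does not affect our statements, so we work with $P$ and with $Q=Q_0+V$. We set
$$t=1/\epsilon,\qquad \omega=e^{-a(x^2+y^2)},\qquad W=\omega^{-2}V\in L^\infty(\R^2;\R),\qquad \la q\ra=(1+|q|^2)^{1/2}.$$
Scalar products are linear in the first argument, and $c,C$ denote positive constants which may change from line to line.

Let $h_n(x)=p_n(x)e^{-x^2/2}$ be the normalized Hermite functions. The functions
$$\psi_n(q;x,y)=(2\pi)^{-1/2}e^{-\ii qy}h_n(x-q)$$
satisfy $Q_0\psi_n=\Lambda_n\psi_n$ and $X\psi_n=q\psi_n$, and for $q\in\R$, $n\in\N$ they diagonalize $Q_0$ and $X$. Put $\varphi_n(q)=\omega\psi_n(q)\in L^2$ and $\Psi_n(q)=(\,\cdot\,,\varphi_n(\bar q))\varphi_n(q)$. Both are entire in $q$. For bounded functions $k$ we have
\begin{equation}\label{eq:2.1}
\omega\,k(Q_0,X)\,\omega=\sum_n\int_\R k(\Lambda_n,q)\Psi_n(q)\,dq,\qquad \int_\R\|\Psi_n(q)\|_{\tr}\,dq=\frac{\|\omega\|_{L^2}^2}{2\pi}.
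\end{equation}
The recurrence relation for $p_n$ gives $|p_n(\zeta)|\le(1+2|\zeta|)^n$, so
$$|\psi_n(q;x,y)|\le(1+2|x|)^n(1+2|q|)^n\exp\Bigl(-\tfrac12(x-\Re q)^2+\tfrac12(\Im q)^2+|y\Im q|\Bigr).$$
It follows that
\begin{equation}\label{eq:2.2}
\|\varphi_n(q)\|\le\bigl(C(n+1)\la q\ra\bigr)^{n+1}\exp\bigl(-c(\Re q)^2+C(\Im q)^2\bigr),
\end{equation}
and, when $V$ has compact support,
\begin{equation}\label{eq:2.3}
\|W\varphi_n(q)\|\le\bigl(C\la q\ra\bigr)^{n+1}\exp\bigl(-\tfrac12\Re(q^2)+C|q|\bigr).
\end{equation}
Let ${\mathcal C}_j=\{q:\ |\arg q|\le j\theta\ \text{or}\ |\arg(-q)|\le j\theta\}$. By (\ref{eq:2.2}) we can fix a small $\theta>0$ such that for every $\rho>0$
\begin{equation}\label{eq:2.4}
\|\varphi_n(q)\|\le C_\rho e^{-c|q|^2}\quad\text{if } q\in{\mathcal C}_3,\ |q|\ge\rho(n+1).
\end{equation}
Denote by $J_n^\pm(\zeta)$ the entire function which equals $\int_\R\Psi_n(q)(q-\zeta)^{-1}dq$ for $\pm\Im\zeta>0$. Then $J_n^+-J_n^-=2\pi\ii\Psi_n$.

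\begin{lem}
Let $|\zeta|\ge2\rho(n+1)$, and assume that $\pm\Im\zeta>0$ or $\zeta\in{\mathcal C}_2$. Then for $j=0,1$
$$\Bigl\|\partial_\zeta^jJ_n^\pm(\zeta)-\int_{-|\zeta|/2}^{|\zeta|/2}\frac{\Psi_n(q)}{(q-\zeta)^{j+1}}\,dq\Bigr\|_{\tr}\le C_\rho e^{-c|\zeta|^2}.$$
\end{lem}

\begin{proof}
We treat the sign $+$, and put $r=|\zeta|/2$. In the integral defining $J^+_n$ in the upper half-plane, replace $[r,\infty[$ by the circular arc from $r$ to $re^{-3\ii\theta}$ followed by the ray $\arg q=-3\theta$. Replace $]-\infty,-r]$ by the symmetric contour in the lower half-plane. The resulting formula remains valid on the connected set $\{|\zeta'|\ge2r,\ -2\theta\le\arg\zeta'\le\pi+2\theta\}$. This set contains $\zeta$ and lies at distance at least $cr$ from the contours, so the estimate follows from (\ref{eq:2.4}).
\end{proof}

Set
$$q_n=q_n(z,t)=t(z-\Lambda_n),\qquad K^\pm(z,t)=t\sum_nJ_n^\pm(q_n).$$
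By (\ref{eq:2.1}), $K^\pm=\omega(P_0-z)^{-1}\omega$ for $t>0$ and $\pm\Im z>0$.

For weak fields we need a third operator. Let $\mu$ be a discrete eigenvalue of $Q$ and put $d_n=\mu-\Lambda_n$. Fix an open disc $\D$ centered at $\mu$, so small that $\overline\D\cap\sigma(Q)=\{\mu\}$ and $|\arg((z-\Lambda_n)/d_n)|\le\theta$ for all $z\in\D$ and all $n$. Define
$$K^\sharp(z,t)=t\sum_nJ_n^{\sgn d_n}(q_n),\qquad K_0(z)=\omega(Q_0-z)^{-1}\omega,$$
$$\Sigma=\{t\in\C:\ |t|>t_0,\ -\theta<\arg t<\pi+\theta\}.$$
The number $t_0$ is large and will be increased finitely many times.

\begin{prop}
i) $K^\pm$ are holomorphic families of compact operators in a complex neighborhood of $\C\times\,]0,\infty[$, and $\partial_zK^\pm$ are holomorphic there in the trace norm.

ii) $K^\sharp$ is a holomorphic family of compact operators in $\D\times\Sigma$, and in this set
\begin{equation}\label{eq:2.5}
\|K^\sharp(z,t)-K_0(z)\|\le C/|t| .
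\end{equation}
The same estimate holds for $K^\pm$ when $z\in\D$ and $t>t_0$ is real.
\end{prop}

\begin{proof}
Near a point of $\C\times\,]0,\infty[$ we have $q_n\in{\mathcal C}_2$ and $|q_n|\ge c(n+1)$ for all large $n$. In $\D\times\Sigma$ we have $|q_n|\ge c|t|(n+1)$ and $-2\theta<\arg(q_n/d_n)<\pi+2\theta$ for all $n$, and $q_n\in{\mathcal C}_1$ if $t$ is real. In each case Lemma 1 applies to the corresponding terms of the series. The remainders are summable in the trace norm, and the main terms are those of (\ref{eq:2.1}) with
$$k(\Lambda_n,q)={\bf 1}_{\{2|q|\le|q_n|\}}\,(\Lambda_n+q/t-z)^{-1}.$$
This function satisfies
$$|k(\Lambda_n,q)|\le\frac2{|z-\Lambda_n|},\qquad\Bigl|k(\Lambda_n,q)-\frac1{\Lambda_n-z}\Bigr|\le\frac{2|q|}{|t|\,|z-\Lambda_n|^2}.$$
By the first bound and the spectral theorem, the series converge in norm, locally uniformly. By Lemma 1 with $j=1$ and (\ref{eq:2.1}), the $z$-derivative of the $n$-th term has trace norm $\OO(n^{-2})$. Finally, $\omega XQ_0^{-1}$ is bounded because $X=x-(D_y+x)$. Hence the second bound gives (\ref{eq:2.5}).
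\end{proof}

The amplitudes in the different channels are given by the functionals $\Gamma_n(z,t)f=(f,\varphi_n(\bar q_n))$, which are entire in $(z,t)$. For $t>0$ they define an entire family $\Gamma(z)=(\Gamma_n(z,t))_{n\in\N}:L^2\to\ell^2$, and
\begin{equation}\label{eq:2.6}
K^+-K^-=2\pi\ii t\,\Gamma(\bar z)^*\Gamma(z),\qquad K^+-K^\sharp=2\pi\ii t\sum_{d_n<0}\varphi_n(q_n)\Gamma_n,
\end{equation}
the second identity holding for $z\in\D$, $t>t_0$. From (\ref{eq:2.4}) we get
\begin{equation}\label{eq:2.7}
\sum_n\sup_{z\in\D}\|\varphi_n(q_n)\|\le e^{-ct^2},\qquad t>t_0 .
\end{equation}

\section{Limiting absorption principle and embedded eigenvalues}

We begin with an estimate on the real axis which covers high energies and strong fields at the same time. Estimates off the real axis, with polynomial weights, can be found in \cite{DKP}.

\begin{prop}
Fix $\epsilon_*>0$. For $\lambda\in\R$, $\epsilon\ge\epsilon_*$ and $R=2+|\lambda|+\epsilon$ we have
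$$\|K^+(\lambda,1/\epsilon)\|\le CR^{-1/16}\log R .$$
\end{prop}

\begin{proof}
Let $\Theta(\lambda)=t^{1/2}\Gamma(\lambda)^*$, so that $\Theta(\lambda)\gamma=t^{1/2}\sum\gamma_n\varphi_n(q_n)$ for $\gamma\in\ell^2$. If $E_0$ is the spectral measure of $P_0$, then by (\ref{eq:2.1}) the measure $\omega E_0(\cdot)\omega$ has density $\Theta\Theta^*$. The numbers $q_n$ form an arithmetic progression with step $2t$. Hence the functions $e^{-\ii q_ny}$ are orthogonal on every interval of length $\pi\epsilon$. Cutting $\R$ into such intervals, we get
\begin{equation}\label{eq:3.1}
t\int_\R\la y\ra^2e^{-2ay^2}\Bigl|\sum_n\gamma_ne^{-\ii q_ny}\Bigr|^2dy\le C\sum_n|\gamma_n|^2 .
\end{equation}
We apply this for fixed $x$, with $\gamma_nh_n(x-q_n)$ in place of $\gamma_n$, and use the classical bound $\|h_n\|_{L^\infty}\le C(n+1)^{-1/12}$ (see \cite{Th}, Lemma 1.5.2). It follows that the part of $\Theta$ with $n\ge m$ has squared norm at most $Cm^{-1/6}$.

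Since $e^{-2ax^2}\le C\la x-q\ra/\la q\ra$, we have $\|\varphi_n(q)\|^2\le C(n+1)^{1/2}/\la q\ra$ for real $q$. Moreover,
$$\epsilon\la q_n\ra\ge c(1+\epsilon+|\lambda-\Lambda_n|)\ge cR/(n+1).$$
Thus the part of $\Theta$ with $n<m$ has squared norm at most $Cm^{5/2}/R$. Taking $m$ of order $R^{3/8}$, we obtain $\|\Theta\|^2\le CR^{-1/16}$.

Similarly, since $\Lambda_n\le R\la q_n\ra$,
$$\int e^{-2ax^2}|h_n'(x-q_n)|^2dx\le C(n+1)^2\la q_n\ra^{-2}\le CR^2,$$
and (\ref{eq:3.1}) gives $\|\partial_\lambda\Theta\|\le CR$. Now split the integral
$$K^+(\lambda,t)=\int\frac{\Theta(\lambda')\Theta(\lambda')^*}{\lambda'-\lambda-\ii0}\,d\lambda'$$
into three parts. The region $|\lambda'-\lambda|\le R^{-2}$ contributes $\OO(R^{-1/16})+\OO(R^{-1})$, and the region $R^{-2}\le|\lambda'-\lambda|\le R/2$ contributes $\OO(R^{-1/16}\log R)$. The rest has norm at most $2/R$ by the spectral theorem.
\end{proof}

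Put $T^\pm=I+WK^\pm$, $T^\sharp=I+WK^\sharp$ and $T_0=I+WK_0$. For $t>0$ and $\pm\Im z>0$ the resolvent identity shows that $T^\pm$ is invertible and that
\begin{equation}\label{eq:3.2}
\omega(P-z)^{-1}\omega=K^\pm(T^\pm)^{-1},\qquad (T^\pm)^{-1}=I-W\omega(P-z)^{-1}\omega .
\end{equation}
By the analytic Fredholm theorem, $\omega(P-z)^{-1}\omega$ continues meromorphically from $\Im z>0$ to $\C$. Its poles are the {\it resonances}. They are the points where $T^+$ is not invertible, and the multiplicity of a resonance is the residue of $\tr((T^+)^{-1}\partial_zT^+)$.

\begin{rem}
For the potentials of \cite{FK} these are the resonances defined by complex translation, in the strip where the latter are defined. Indeed, both are the poles of $((P-z)^{-1}\omega f,\omega g)$, where $f,g$ run over the Hermite basis of $L^2(\R^2)$.
\end{rem}

\begin{lem}
A real number $\lambda$ is a resonance if and only if it is an eigenvalue of $P$.
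\end{lem}

\begin{proof}
Let $Pu=\lambda u$, $u\ne0$, and set $f=-W\omega u$. Then $\omega f=(P_0-\lambda)u$. Since $P_0$ has no eigenvalues, $f\neq0$ and
$$K^+(\lambda+\ii\eta,t)f=\omega u+\ii\eta\,\omega(P_0-\lambda-\ii\eta)^{-1}u\longrightarrow\omega u,\qquad\eta\searrow0 .$$
Thus $T^+(\lambda,t)f=0$.

Conversely, let $f=-WK^+(\lambda,t)f\ne0$. Then $(K^+f,f)$ is real, so $\Gamma(\lambda)f=0$ by (\ref{eq:2.6}). The spectral density of $\omega f$ with respect to $P_0$ is $t\|\Gamma(\lambda')f\|^2=\OO(|\lambda'-\lambda|^2)$. Hence $u=(P_0-\lambda)^{-1}\omega f$ exists in $L^2$ and $\omega u=K^+f$. This gives $(P_0-\lambda)u=\omega f=-Vu$.
\end{proof}

{\bf Proof of Theorem 1.} By Lemma 2 and Proposition 2, for every $\epsilon_*>0$ the pairs $(\lambda,\epsilon)$ such that $\epsilon\ge\epsilon_*$ and $\lambda$ is an eigenvalue of $P$ form a compact set. In particular, $\EE$ is bounded, and it is closed in $]0,\infty[$.

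Let $\epsilon_1\in\EE$. The real resonances for $\epsilon=\epsilon_1$ form a finite set $\{\lambda_1,\dots,\lambda_m\}$. Near $(\lambda_i,\epsilon_1)$ the operator $T^+(z,1/\epsilon)$ is invertible if and only if a finite Schur complement is invertible. By Proposition 1 the determinant of this complement is holomorphic in $(z,\epsilon)$, and it does not vanish identically for $\epsilon=\epsilon_1$. Apply the Weierstrass preparation theorem at each $\lambda_i$ and multiply the resulting polynomials. We obtain a monic polynomial $p(z,\epsilon)$ in $z$, with coefficients holomorphic near $\epsilon_1$, whose roots for real $\epsilon$ are exactly the resonances in small discs around the $\lambda_i$. By compactness, these discs contain all real resonances when $\epsilon$ is close to $\epsilon_1$.

Set $p^*(z,\epsilon)=\overline{p(\bar z,\bar\epsilon)}$. For real $\epsilon$ the roots of $p$ lie in $\Im z\le0$, and the roots of $p^*$ are their conjugates. Therefore $p$ has a real root if and only if $p$ and $p^*$ have a common root. Consequently, near $\epsilon_1$ the set $\EE$ is the real zero set of the resultant of $p$ and $p^*$, which is a holomorphic function of $\epsilon$. So $\epsilon_1$ is either an isolated point or an interior point of $\EE$.

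The set of accumulation points of $\EE$ in $]0,\infty[$ is therefore open and closed. Since $\EE$ is bounded, this set is empty, which proves the first assertion. For $\epsilon\notin\EE$, (\ref{eq:3.2}) shows that $\omega(P-\lambda-\ii\eta)^{-1}\omega$ stays bounded as $\eta\searrow0$, locally uniformly in $\lambda\in\R$. Since $\omega L^2$ is dense, the spectrum is purely absolutely continuous. \qed

\section{Representation of the resonances and of the spectral shift function}

Let $\mu$ have multiplicity $N$, let $u_0:\C^N\to\ker(Q-\mu)$ be unitary, and put $\Phi_0=-W\omega u_0$. Then $\omega\Phi_0=(Q_0-\mu)u_0$, and $\Phi_0$ is an isomorphism from $\C^N$ onto $\ker T_0(\mu)$. A direct computation gives
\begin{equation}\label{eq:4.1}
\Phi_0^*K_0'(\mu)\Phi_0=I,\qquad(\omega u_0)^*T_0(\mu)=0,\qquad(\omega u_0)^*T_0'(\mu)\Phi_0=-I .
\end{equation}
Hence the operator
\begin{equation}\label{eq:4.2}
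\ker\Phi_0^*\oplus\C^N\ni(f,v)\longmapsto T_0(\mu)f+T_0'(\mu)\Phi_0v\in L^2
\end{equation}
is injective. Being Fredholm of index zero, it is invertible.

Let $F(z)=\sum F_k(z-\mu)^k$ be a bounded holomorphic operator valued function in $\D$. For a linear map $\Phi$ defined on $\C^N$ and an $N\times N$ matrix $M$ close to $\mu I$ we write
$$F[\Phi,M]=\sum_kF_k\Phi(M-\mu)^k=\frac1{2\pi\ii}\oint F(z)\Phi(z-M)^{-1}dz,$$
where the integral is taken over a fixed circle in $\D$ centered at $\mu$. If $Mv=zv$, then $F[\Phi,M]v=F(z)\Phi v$. For a product we have $(F\tilde F)[\Phi,M]=F[\tilde F[\Phi,M],M]$. The next lemma constructs what is called an invariant pair in the theory of nonlinear eigenvalue problems (see \cite{Kr}).

\begin{lem}
Let $T:\D\to{\mathcal L}(L^2)$ be holomorphic and close to $T_0$ in the supremum norm. Then there is a unique pair $(\Phi,M)$ close to $(\Phi_0,\mu I)$ such that
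$$T[\Phi,M]=0,\qquad\Phi_0^*(\Phi-\Phi_0)=0 .$$
It is a holomorphic and Lipschitz function of $T$. The points of $\D$ where $T$ is not invertible are the eigenvalues of $M$. If $\partial_zT$ is holomorphic in the trace norm, then $\tr(T^{-1}\partial_zT)-\tr(z-M)^{-1}$ is holomorphic in $\D$.
\end{lem}

\begin{proof}
The differential of $(\Phi,M)\mapsto T_0[\Phi,M]$ at $(\Phi_0,\mu I)$ acts on each column as (\ref{eq:4.2}). Thus the first two assertions follow from the implicit function theorem.

Since $T(z)\Phi=T(z)\Phi-T[\Phi,M]$ is divisible on the right by $z-M$, the function $U(z)=T(z)\Phi(z-M)^{-1}$ is holomorphic in $\D$. By the maximum principle it is uniformly close to $T_0(z)\Phi_0/(z-\mu)$. Define $E(z)(f,v)=T(z)f+U(z)v$ on $\ker\Phi_0^*\oplus\C^N$. For $T=T_0$ this operator is invertible at all points of $\overline\D$; at $z=\mu$ it equals (\ref{eq:4.2}). Hence it is invertible in $\D$ for $T$ close to $T_0$. The map $(f,v)\mapsto f+\Phi v$ is also invertible, and
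$$T(z)(f+\Phi v)=E(z)\bigl(f,(z-M)v\bigr).$$
This factorization proves the remaining assertions. The difference of the two traces equals $\tr(E^{-1}\partial_zE)$.
\end{proof}

By Proposition 1, Lemma 3 applies to $T^+$ for real $t>t_0$ and to $T^\sharp$ for $t\in\Sigma$. We obtain pairs $(\Phi^+,M^+)$ and $(\Phi^\sharp,M^\sharp)$, the second being holomorphic in $t\in\Sigma$. For some $C_0$ both satisfy
\begin{equation}\label{eq:4.3}
\|\Phi-\Phi_0\|+\|M-\mu\|\le\frac{C_0}{2|t|}.
\end{equation}
The resonances in $\D$, counted with multiplicity, are the $N$ eigenvalues $z_j=\mu+\OO(\epsilon)$ of $M^+$.

For each of the two pairs define the row vectors $A_n=\Gamma_n[\Phi,M]$, and for real $t>t_0$ let $A=(A_n)_{n\in\N}=\Gamma[\Phi,M]:\C^N\to\ell^2$. We write $A^+$ and $A^\sharp$ to distinguish them. Put
$$b_n(t)=\sup\bigl\{\|W\varphi_n(q)\|+\|W\varphi_n(\bar q)\|:\ |q-td_n|\le C_0\bigr\}.$$
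The equation $T[\Phi,M]=0$ reads $\Phi=-WK[\Phi,M]$, so $\|\Gamma_n\Phi\|\le C\|W\varphi_n(\bar q_n)\|$. The Cauchy inequalities on the circle $|z-\mu|=C_0/|t|$, together with (\ref{eq:4.3}) and (\ref{eq:2.7}), give
\begin{equation}\label{eq:4.4}
\|A_n\|\le Cb_n(t),\qquad\text{and}\qquad\sum_nb_n(t)\le e^{-ct^2}\ \text{ for real } t>t_0 .
\end{equation}
The following lemma is an exact form of the Fermi golden rule.

\begin{lem}
For real $t>t_0$ there is a Hermitian matrix $G=I+\OO(1/t)$ such that
\begin{equation}\label{eq:4.5}
\Im(GM^+v,v)=-\pi t\|A^+v\|^2,\qquad v\in\C^N .
\end{equation}
\end{lem}

\begin{proof}
We omit the superscript $+$ on $\Phi$, $M$ and $A$. By (\ref{eq:2.6}), the function
$${\mathcal G}(w,z)=\frac{K^+(z)-K^-(w)-2\pi\ii t\,\Gamma(\bar w)^*\Gamma(z)}{z-w}=\sum_{j,k}{\mathcal G}_{jk}(w-\mu)^j(z-\mu)^k$$
is holomorphic in $\D\times\D$. From $K^-(w)=K^+(\bar w)^*$ we get ${\mathcal G}_{jk}^*={\mathcal G}_{kj}$. Hence
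$$G=\sum_{j,k}(M^*-\mu)^j\Phi^*{\mathcal G}_{jk}\Phi(M-\mu)^k$$
is Hermitian. By Proposition 1, (\ref{eq:2.7}), (\ref{eq:4.3}) and (\ref{eq:4.1}), it equals $\Phi_0^*K_0'(\mu)\Phi_0+\OO(1/t)=I+\OO(1/t)$. Making the same substitution in $(z-w){\mathcal G}(w,z)$ and writing $Z=K^+[\Phi,M]$, we obtain
$$GM-M^*G=\Phi^*Z-Z^*\Phi-2\pi\ii t\,A^*A .$$
Since $\Phi=-WZ$ and $W$ is real, the first two terms on the right cancel.
\end{proof}

Applying (\ref{eq:4.5}) to the eigenvectors of $M^+$ and using (\ref{eq:4.4}), we get
\begin{equation}\label{eq:4.6}
|\Im z_j|\le e^{-ct^2},\qquad j=1,\dots,N .
\end{equation}
The two pairs differ by $\OO(e^{-ct^2})$, but this may be much larger than the widths we want to estimate. We need a comparison whose error is controlled by the amplitudes themselves.

\begin{lem}
Let $t>t_0$ be real. Let $(T,\Phi,M,A)$ and $(\tilde T,\tilde\Phi,\tilde M,\tilde A)$ be the objects with superscripts $+$ and $\sharp$, in either order. If $\Pi$ is the orthogonal projector onto a subspace invariant under $M$, then
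$$\|(\tilde M-M)\Pi\|+\|(\tilde A-A)\Pi\|\le Ct\sum_nb_n(t)\|A_n\Pi\| .$$
\end{lem}

\begin{proof}
Put $\dot\Phi=(\tilde\Phi-\Phi)\Pi$ and $\dot M=(\tilde M-M)\Pi$. The range of $\Pi$ is invariant under $(z-M)^{-1}$, so for every $F$
\begin{equation}\label{eq:4.7}
\bigl(F[\tilde\Phi,\tilde M]-F[\Phi,M]\bigr)\Pi=\frac1{2\pi\ii}\oint F(z)\Bigl(\dot\Phi+\tilde\Phi(z-\tilde M)^{-1}\dot M\Bigr)(z-M)^{-1}\Pi\,dz .
\end{equation}
Take $F=\tilde T$. The right hand side equals
$$T_0(\mu)\dot\Phi+T_0'(\mu)\Phi_0\dot M+\OO(1/t)\bigl(\|\dot\Phi\|+\|\dot M\|\bigr).$$
As $\Phi_0^*\dot\Phi=0$ and (\ref{eq:4.2}) is invertible, its norm is at least $c(\|\dot\Phi\|+\|\dot M\|)$. By (\ref{eq:2.6}), the left hand side equals
$$(T-\tilde T)[\Phi,M]\Pi=\pm2\pi\ii t\sum_{d_n<0}\bigl(W\varphi_n(q_n)\bigr)[A_n\Pi,M]\,\Pi .$$
The Cauchy inequalities on $|z-\mu|=C_0/t$ bound its norm by $Ct\sum b_n\|A_n\Pi\|$. This proves the estimate for $\dot\Phi$ and $\dot M$. The estimate for $(\tilde A-A)\Pi$ then follows from (\ref{eq:4.7}) with $F=\Gamma$.
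\end{proof}

{\bf Proof of Corollary 1.} For $\pm\Im z>0$ the operator $\omega(P_0-z)^{-1}$ is Hilbert--Schmidt (see \cite{DP2}, Lemma 8), and
$$(P-z)^{-1}-(P_0-z)^{-1}=-(P_0-z)^{-1}\omega(T^\pm)^{-1}W\omega(P_0-z)^{-1}.$$
The trace of this operator is $F^\pm(z)=-\tr((T^\pm)^{-1}\partial_zT^\pm)$. By Proposition 1 these functions are meromorphic in $\C$, and $F^-(z)=\overline{F^+(\bar z)}$. For $\epsilon\notin\EE$ they have no real poles, so the Helffer--Sj\"ostrand formula and Green's formula give $\xi'=(F^+-F^-)/(2\pi\ii)$ on $\R$. By Lemma 3, the function
$$F^+(z)-F^-(z)+\sum_{j=1}^N\Bigl(\frac1{z-z_j}-\frac1{z-\bar z_j}\Bigr)$$
is holomorphic in $\D$. On a fixed circle in $\D$ centered at $\mu$, the operators $(T^\pm)^{-1}$ and $\partial_zT^\pm$ are uniformly bounded. On this circle $T^+-T^-$ and its derivative have trace norm $\OO(e^{-ct^2})$, by (\ref{eq:2.6}) and (\ref{eq:2.7}). In view of (\ref{eq:4.6}), the function above is $\OO(e^{-ct^2})$ on the circle, and hence inside it. \qed

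\section{Estimates for the widths of the resonances}

Consider the infinite matrix ${\mathcal M}(t)$ with $N$ columns whose rows are
$$A_n^\sharp(t)M^\sharp(t)^k,\qquad n\in\N,\quad 0\le k<N .$$
Its entries are holomorphic in $\Sigma$. In the language of control theory, it is Kalman's observability matrix. For ${\mathcal I}\subset\N$ let $S_{\mathcal I}(t)\subset\C^N$ be the common kernel of the rows with $n\in{\mathcal I}$. By the Cayley--Hamilton theorem, $S_{\mathcal I}(t)$ is invariant under $M^\sharp(t)$.

\begin{lem}
i) Let $t>t_0$ be real, $z\in\D$ and $f\ne0$. If $T^\sharp(z,t)f=0$ and $\Gamma(z)f=0$, then $z$ is an eigenvalue of $P$.

ii) Some $N\times N$ minor of ${\mathcal M}$ does not vanish identically in $\Sigma$.
\end{lem}

\begin{proof}
In case i), (\ref{eq:2.6}) gives $T^+f=T^-f=0$. Since $T^\pm$ is invertible for $\pm\Im z>0$, the point $z$ is real, and Lemma 2 applies.

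For ii), Theorem 1 provides a real $t>t_0$ with $1/t\notin\EE$. If $S_\N(t)$ were not zero, it would contain an eigenvector $v$ of $M^\sharp$. Then $f=\Phi^\sharp v$ would satisfy the assumptions of i), which is impossible. Hence ${\mathcal M}(t)$ has rank $N$.
\end{proof}

{\bf Proof of Theorem 2.} The resonances were counted in Section 4, and the upper bound in i) is (\ref{eq:4.6}).

For $1\le j\le N$ let $\delta_j$ be the smallest $\delta$ such that the rows of ${\mathcal M}$ with $|d_n|\le\delta$ contain a $j\times j$ submatrix ${\mathcal M}_j(t)$ whose determinant is not identically zero. It exists by Lemma 6, and $\delta_j=|\mu-\Lambda_{n_j}|$ for some $n_j$. This defines the Landau levels in the statement, and $\kappa_j=\delta_j^2$.\\

{\it Lower bounds.} Let $t>t_0$ be real. By Schur's theorem, $M^+$ has an invariant subspace $S$ of dimension $N-j+1$ on which its eigenvalues are $z_j,\dots,z_N$. Let $\Pi$ be the orthogonal projector onto $S$. Summing (\ref{eq:4.5}) over a basis of $S$ which is orthonormal for $(G\,\cdot,\cdot)$, we get
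$$t\|A^+\Pi\|^2\le C\sum_{i\ge j}|\Im z_i|\le C|\Im z_j| .$$
By Lemma 5 and (\ref{eq:4.4}), the operators $(M^\sharp-M^+)\Pi$ and $A^\sharp\Pi$ have norm $\OO(|\Im z_j|^{1/2})$. Since $S$ is invariant under $M^+$, the same is true of $A^\sharp(M^\sharp)^k\Pi$ for $k<N$. By a count of dimensions, $S$ contains a unit vector $v$ in the span of the $j$ basis vectors which correspond to the columns of ${\mathcal M}_j$. Therefore
\begin{equation}\label{eq:5.1}
\|{\mathcal M}_j(t)v\|\le C|\Im z_j|^{1/2}.
\end{equation}
We use the inequality $|\det Y|\le\|Yv\|\,\|Y\|^{j-1}$, valid for $j\times j$ matrices $Y$ and unit vectors $v$.

First take $j=N$. We obtain $|\det{\mathcal M}_N(t)|\le C|\Im z_N|^{1/2}$ for real $t>t_0$. On the other hand, (\ref{eq:2.2}) and (\ref{eq:4.4}) give $|\det{\mathcal M}_N(t)|\le e^{C|t|^2}$ in $\Sigma$. Lemma 8 of the Appendix with $\sigma=2$ shows that for large $\tau$
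$$\meas\bigl\{t\in[\tau,2\tau]:\ |\Im z_N|\le e^{-Lt^2}\bigr\}\le Ce^{-cL}\tau .$$
The corresponding set of $\epsilon=1/t$ has measure at most $Ce^{-cL}/\tau$. Summing over $\tau=2^m/\epsilon_1$, $m\in\N$, we get (\ref{eq:1.2}).

From now on $V$ has compact support. By (\ref{eq:2.3}),
\begin{equation}\label{eq:5.2}
b_n(t)\le\bigl(C(n+1)|t|\bigr)^{n+1}\exp\Bigl(-\tfrac12d_n^2\Re(t^2)+C(n+1)|t|\Bigr),\qquad t\in\Sigma .
\end{equation}
Multiply each row $A_n^\sharp(M^\sharp)^k$ of ${\mathcal M}_j$ by $e^{d_n^2t^2/2}$, and call the new determinant $\Delta_j(t)$. It is holomorphic in $\Sigma$ and not identically zero. By (\ref{eq:4.4}) and (\ref{eq:5.2}), the new entries, and hence $\Delta_j$, are bounded by $e^{C|t|}$ in $\Sigma$. All rows involved have $d_n^2\le\kappa_j$, so (\ref{eq:5.1}) implies
$$|\Im z_j|\ge e^{-\kappa_jt^2-Ct}\,|\Delta_j(t)|^2,\qquad t>t_0 .$$
Now Lemma 8 with $\sigma=1$ and the same dyadic summation give (\ref{eq:1.4}).\\

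{\it Upper bounds.} Let $t>t_0$ be real, ${\mathcal I}=\{n:|d_n|<\delta_j\}$ and $S=S_{\mathcal I}(t)$, and let $\Pi$ be the orthogonal projector onto $S$. By the minimality of $\delta_j$, we have $\dim S\ge N-j+1$. From (\ref{eq:5.2}) we deduce
$$t\sum_{n\notin{\mathcal I}}b_n(t)^2\le\beta:=e^{-\kappa_jt^2+Ct}.$$
Since $A_n^\sharp\Pi=0$ for $n\in{\mathcal I}$, Lemma 5 and (\ref{eq:4.4}) yield
\begin{equation}\label{eq:5.3}
\|(M^+-M^\sharp)\Pi\|\le C\beta,\qquad t\|A^+\Pi\|^2\le C\beta .
\end{equation}
Equip $\C^N$ with the scalar product $(G\,\cdot,\cdot)$, and let $M_S$ be the self-adjoint part of the compression of $M^+$ to $S$. Since $M^\sharp S\subset S$, it follows from (\ref{eq:5.3}) and (\ref{eq:4.5}) that
\begin{equation}\label{eq:5.4}
\|(M^+-M_S)v\|\le C\beta\|v\|,\qquad v\in S .
\end{equation}

We may assume that $\Im z_j<0$. For $i\le j$ let $r_i(z)=(z-z_i)/(z-\bar z_i)$. The operator $r_i(M_S)$ is unitary on $S$. By (\ref{eq:4.5}) we have $\|(M^+-\bar z_i)^{-1}\|\le|\Im z_i|^{-1}$, and hence $\|r_i(M^+)\|\le3$. The resolvent identity and (\ref{eq:5.4}) give
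$$\|(r_i(M^+)-r_i(M_S))v\|\le C\beta|\Im z_i|^{-1}\|v\|,\qquad v\in S .$$
The matrix $M^+$ has an invariant subspace of dimension $j$ with eigenvalues $z_1,\dots,z_j$. This subspace contains a unit vector $v\in S$, and $\prod_{i\le j}r_i(M^+)v=0$ by the Cayley--Hamilton theorem. Replacing the factors one at a time, we conclude that
$$1=\Bigl\|\prod_{i\le j}r_i(M_S)v-\prod_{i\le j}r_i(M^+)v\Bigr\|\le\frac{C\beta}{|\Im z_j|}.$$
This is (\ref{eq:1.3}), and the proof is complete. \qed

\section{Generic and exceptional potentials}

In this section $N=1$, and $T_0$, $\Phi_0$ and the eigenfunction $u_0$ refer to $V_0$. If $\UU$ is small and $t_0$ is large, Lemma 3 applies to the operators $T^\sharp$ of all $V\in\UU$, for $t\in\Sigma$. We get a number $z=z(V,t)$, a vector $\Phi$ spanning $\ker T^\sharp(z,t)$, and amplitudes $A_n(V,t)=\Gamma_n(z,t)\Phi$. They are real analytic in $V$ and holomorphic in $t$. Applied to $I+WK_0$, the same lemma gives $\mu(V)$, and $|z-\mu(V)|\le C/|t|$ uniformly in $V$. For fixed $V$ and large $|t|$, the $A_n(V,t)$ differ from the amplitudes $A_n^\sharp$ of Section 4 only by a common nonzero factor.

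Let $u=\omega^{-1}K^\sharp(z,t)\Phi$, so that $\omega\Phi=-Vu$. For imaginary $t$ we have $K^\sharp=\omega(Q_0+X/t-z)^{-1}\omega$. By analytic continuation, $(Q_0+X/t+V-z)u=0$ in the sense of distributions for all $t\in\Sigma$. Elliptic regularity shows that $u$ is bounded in the H\"older space $C^{3/2}(\overline\Omega)$, uniformly in $V$ and $t$. Moreover, $u\to u_0$ in $L^2(\Omega)$, and hence uniformly in $\overline\Omega$, as $V\to V_0$ and $t\to\infty$.

Now let $t$ be real and put $k=t(\mu(V)-\Lambda_n)$. Then $\zeta=q_n-k=t(z-\mu(V))$ is uniformly bounded, and
\begin{equation}\label{eq:6.1}
A_n(V,t)=-\frac{h_n(-q_n)}{\sqrt{2\pi}}\int Vg\,e^{k(x+\ii y)}dxdy,\qquad g=u\,e^{\zeta(x+\ii y)-x^2/2}\,\frac{p_n(x-q_n)}{p_n(-q_n)} .
\end{equation}
The $n$ zeros of $p_n$ have modulus at most $\sqrt{2n+1}$, while $|q_n|\ge ct(n+1)$. Hence $h_n(-q_n)\ne0$, and the last factor in $g$ is $1+\OO(1/t)$ in $\Omega$, uniformly in $n$. This factor does not depend on $y$.

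Fix $0\le\chi_0\in C_0^\infty(\Omega)$ with $\int\chi_0|u_0|^2>0$, and choose $\ell'<\ell$ so that $V_0$ and $\chi_0$ are supported in $\{|x|\le\ell'\}$. By unique continuation there are points $m_\pm\in\Omega\cap\{\pm x>\ell'\}$ with $u_0(m_\pm)\ne0$. Choose nonzero functions $0\le\chi_\pm\in C_0^\infty(\Omega\cap\{\pm x>\ell'\})$, each a product of a function of $x$ and a function of $y$, supported close to $m_\pm$. If these supports and $\UU$ are small enough and $t_0$ is large enough, then for all $V$, $t$ and $n$
\begin{equation}\label{eq:6.2}
|g(m_\pm)|\ge c,\qquad|g-g(m_\pm)|\le\tfrac12|g(m_\pm)|\quad\text{on }\supp\chi_\pm .
\end{equation}
With $\pm=\sgn k$, introduce the linear functional
$$\Upsilon_k(F)=\int Fg\,e^{k(x+\ii y)}dxdy\Big/\int\chi_\pm g\,e^{kx}dxdy .$$
It depends on $V$, $t$ and $n$. By (\ref{eq:6.1}), $A_n(V,t)=0$ if and only if $\Upsilon_k(V)=0$.

\begin{lem}
Let $\pm=\sgn k$. Then $\Upsilon_k(\chi_\pm e^{-\ii ky})=1$, and for $s>0$ and real $k'\ne k$
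\begin{equation}\label{eq:6.3}
|\Upsilon_k(\chi_\pm e^{-\ii k'y})|\le C_s\|u\|_{C^s}|k-k'|^{-s},
\end{equation}
where the norm is taken over a fixed small neighborhood of $\supp\chi_\pm$. If $F$ vanishes outside $\Omega\cap\{\pm x\le\ell'\}$, then
\begin{equation}\label{eq:6.4}
|\Upsilon_k(F)|\le Ce^{-c|k|}\|F\|_{L^\infty}.
\end{equation}
The constants do not depend on $V$, $t$, $n$.
\end{lem}

\begin{proof}
By (\ref{eq:6.2}) the denominator has modulus at least $c\int\chi_\pm e^{kx}\ge ce^{(\ell'+c)|k|}$. This gives (\ref{eq:6.4}). For (\ref{eq:6.3}), integrate first in $y$. Use the product form of $\chi_\pm$ and the fact that the Fourier transform of a compactly supported $C^s$ function decays with the power $s$.
\end{proof}

{\bf Proof of Theorem 3.} The derivative of $\mu(V)$ at $V_0$ in the direction $\chi_0$ is positive. Hence, for $\mu'$ close to $\mu$ and real $F$ small in $L^\infty(\Omega)$, there is a small real number $\nu$, depending continuously on $(F,\mu')$, such that
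$$V_F:=V_0+\nu\chi_0+F\in\UU,\qquad\mu(V_F)=\mu' .$$

i) Fix $n$. Take $\mu'=\mu$, $k=td_n$ and $F=2\alpha\chi_{\sgn k}\cos ky$, with $\alpha>0$ small and fixed. By Lemma 7, $\Upsilon_k(V_F)=\alpha+\OO(t^{-3/2})$, which is not zero for large $t$. For such a $t$ the real analytic function $A_n(\cdot,t)$ is not identically zero, so it is different from zero on an open dense subset of $\UU$. We apply this to the one or two Landau levels adjacent to $\mu$ and intersect the resulting sets. Assertion i) now follows from the definition of $\delta_1$ in Section 5.\\

ii) After the reduction to $B=1$, the fields $2^{-j}$ correspond to $t_j=\tau2^j$ with a fixed $\tau>0$. Choose $\mu'=2^{-l}m$ close to $\mu$, with $m$ odd and $l\ge1$. Then $t_j(\mu'-\Lambda_n)$ is an odd multiple of $\tau2^{j-l}$. Consequently, the frequencies
$$k=t_j(\mu'-\Lambda_n),\qquad j\ge j_0,\quad n\in\N,$$
are pairwise distinct. They form a subset ${\mathcal K}$ of $L\Z\setminus\{0\}$, where $L=\tau2^{j_0-l}$ is as large as we wish. Each $k\in{\mathcal K}$ determines $t_j$ and $n$, and $\Upsilon_k$ will refer to these values.

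Let $s$ run over $\frac32,2,\frac52,\dots$, and consider
$${\mathcal B}=\bigl\{\alpha=(\alpha_k)_{k\in{\mathcal K}}:\ |\alpha_k|\le R_s|k|^{-s}\ \text{for all } k \text{ and } s\bigr\},$$
where $R_{3/2}=1$ and the other constants $R_s$ are chosen below. This is a nonempty compact convex subset of $\ell^1({\mathcal K})$. For $\alpha\in{\mathcal B}$ the function
$$F=2\sum_{k\in{\mathcal K}}\chi_{\sgn k}\Re\bigl(\alpha_ke^{-\ii ky}\bigr)$$
belongs to $C_0^\infty(\Omega;\R)$, and $\|F\|_{L^\infty}\le CL^{-3/2}$. Define
$${\mathcal T}(\alpha)_k=\alpha_k-\Upsilon_k(V_F),$$
where $\Upsilon_k$ is built from the potential $V_F$. Each coordinate of ${\mathcal T}$ is continuous on ${\mathcal B}$.

We claim that ${\mathcal T}({\mathcal B})\subset{\mathcal B}$. Fix $k$, and write the part of $F$ carried by $\chi_{\sgn k}$ as $\chi_{\sgn k}\sum\beta_{k'}e^{-\ii k'y}$, with $k'\in L\Z\setminus\{0\}$. Then $\beta_k=\alpha_k$ and $|\beta_{k'}|\le R_s|k'|^{-s}$. Lemma 7 gives
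\begin{equation}\label{eq:6.5}
|{\mathcal T}(\alpha)_k|\le Ce^{-c|k|}+\sum_{k'\ne k}|\beta_{k'}|\,\bigl|\Upsilon_k(\chi_{\sgn k}e^{-\ii k'y})\bigr| .
\end{equation}
By (\ref{eq:6.3}) with exponent $3/2$, the right hand side is at most
$$Ce^{-c|k|}+C\sum_{k'\ne k}|k'|^{-3/2}|k-k'|^{-3/2}\le CL^{-3/2}|k|^{-3/2}.$$
This is at most $|k|^{-3/2}$ for large $L$.

Next let $s\ge2$, and suppose that $R_{s-1/2}$ has been chosen. If $|k'|\ge(1-1/s)|k|$, then $|\beta_{k'}|\le4R_s|k|^{-s}$. By (\ref{eq:6.3}) with exponent $3/2$, these terms contribute at most $CL^{-3/2}R_s|k|^{-s}$ to (\ref{eq:6.5}), with $C$ independent of $s$. We fix $L$ so large that $CL^{-3/2}\le1/2$.

For the other terms we have $|k-k'|\ge|k|/s$. Near $\supp\chi_\pm$ the potential $V_F$ equals $F$, whose $C^{s-7/4}$ norm is bounded in terms of $R_{s-1/2}$. By the Schauder estimates, the same is true of $\|u\|_{C^s}$ there, uniformly in $t$. Hence, by (\ref{eq:6.3}) with exponent $s$, these terms and $Ce^{-c|k|}$ together contribute at most $R_s'|k|^{-s}$, where $R_s'$ depends only on $s$ and $R_{s-1/2}$. The choice $R_s=2R_s'$ proves the claim.

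On ${\mathcal B}$, convergence of all coordinates is equivalent to convergence in $\ell^1$. Thus ${\mathcal T}$ is continuous, and it has a fixed point by Schauder's theorem. For the corresponding $V=V_F$ we have $A_n(V,t_j)=0$ for all $n$ and all $j\ge j_0$. By Lemma 6 i), $z(V,t_j)=\mu'+\OO(1/t_j)$ is an eigenvalue of $P$ with $\epsilon=1/t_j$, for all large $j$. Finally, $V-V_0\in C_0^\infty(\Omega)$, and its supremum norm is as small as we wish if $\mu'$ is close to $\mu$ and $j_0$ is large. \qed

\section{Appendix}

The following lemma combines two classical arguments, of Phragm\'en--Lindel\"of and of Cartan type. For $\sigma=1$ it is essential that the opening of $\Sigma$ exceeds $\pi$.

\begin{lem}
Let $\sigma\in\{1,2\}$. Let $F\not\equiv0$ be holomorphic in $\Sigma$, with $|F(t)|\le e^{C|t|^\sigma}$. Then there are positive constants $c',C',\tau_0$ such that for all $\tau\ge\tau_0$ and $L\in\R$
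$$\meas\bigl\{t\in[\tau,2\tau]:\ |F(t)|\le e^{-L\tau^\sigma}\bigr\}\le C'e^{-c'L}\tau .$$
\end{lem}

\begin{proof}
Let $\Sigma'=\{|t|\ge2t_0,\ -\theta/2\le\arg t\le\pi+\theta/2\}$. Choose $t_*$ on the positive imaginary axis with $|t_*|>2t_0$ and $F(t_*)\ne0$, and set
$$F_1(t)=F(t)\exp\bigl(C_1(-\ii t)^\sigma\bigr).$$
On the two rays bounding $\Sigma'$ we have $\Re(-\ii t)^\sigma\le-c|t|^\sigma$, so $|F_1|\le1$ there if $C_1$ is large. On the arc $|t|=2t_0$ we have $|F_1|\le e^{(C+C_1)(2t_0)^\sigma}$. For large $C_1$, the number $|F_1(t_*)|=|F(t_*)|e^{C_1|t_*|^\sigma}$ exceeds both bounds. By the maximum principle, for every $\tau>|t_*|$ there is $t\in\Sigma'$ with $|t|=\tau$ and $|F_1(t)|\ge1$. At this point $|F(t)|\ge e^{-C_1\tau^\sigma}$.

The functions $v_\tau(w)=\tau^{-\sigma}\log|F(\tau w)|$ are subharmonic and uniformly bounded above in the connected set $\{1/2<|w|<3,\ -\theta<\arg w<\pi+\theta\}$. Each of them is at least $-C_1$ at some point of a fixed compact subset. A sequence of subharmonic functions which is uniformly bounded above in a connected open set either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ (see \cite{Ho}, Theorem 4.1.9). Hence the family $v_\tau$ is bounded in $L^1_{\rm loc}$.

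Let $\nu_\tau$ be the restriction of $(2\pi)^{-1}\Delta v_\tau$ to a fixed small neighborhood of $[1,2]$. Its mass is bounded by some $m>0$ independent of $\tau$. The difference between $v_\tau$ and the logarithmic potential of $\nu_\tau$ is harmonic in this neighborhood and bounded in $L^1$. Therefore
$$v_\tau(w)\ge\int\log|w-w'|\,d\nu_\tau(w')-C,\qquad w\in[1,2].$$
Since $\int_1^2|w-w'|^{-\gamma}dw$ is bounded for $0\le\gamma\le1/2$, uniformly in $w'$, Jensen's inequality yields $\int_1^2e^{-v_\tau(w)/2m}dw\le C'$. The lemma follows from Chebyshev's inequality, with $c'=1/(2m)$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AK} T. Adachi and M. Kawamoto, {\em Avron--Herbst type formula in crossed constant magnetic and time-dependent electric fields}, Lett. Math. Phys. {\bf 102} (2012), 65--90.

\bibitem{AT} T. Adachi and Y. Tsujii, {\em On spectral and scattering theory for one-body quantum systems in crossed constant electric and magnetic fields}, Rev. Math. Phys. {\bf 36} (2024), 2450011.

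\bibitem{BFG} K. Buck, C. L. Fefferman, J. G\'omez-Serrano, A. Hayat, J. Shapiro and M. I. Weinstein, {\em Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant}, arXiv:2609.21078.

\bibitem{DKP} M. Dimassi, M. Kawamoto and V. Petkov, {\em Absence of embedded eigenvalues for Hamiltonian with crossed magnetic and electric fields}, Rev. Math. Phys. {\bf 33} (2021); arXiv:2003.02000.

\bibitem{DP1} M. Dimassi and V. Petkov, {\em Resonances for magnetic Stark Hamiltonians in two-dimensional case}, Int. Math. Res. Not. (2004), no. 77, 4147--4179.

\bibitem{DP2} M. Dimassi and V. Petkov, {\em Spectral shift function for operators with crossed magnetic and electric fields}, Rev. Math. Phys. {\bf 22} (2010), 355--380; arXiv:0907.2164.

\bibitem{DP3} M. Dimassi and V. Petkov, {\em Spectral problems for operators with crossed magnetic and electric fields}, J. Phys. A {\bf 43} (2010), 474015; arXiv:1006.0202.

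\bibitem{FSW} C. L. Fefferman, J. Shapiro and M. I. Weinstein, {\em Quantum tunneling and its absence in deep wells and strong magnetic fields}, Proc. Natl. Acad. Sci. USA {\bf 122} (2025).

\bibitem{FK} C. Ferrari and H. Kova\v r\'{\i}k, {\em Resonance width in crossed electric and magnetic fields}, J. Phys. A {\bf 37} (2004), 7671--7697; arXiv:math-ph/0303029.

\bibitem{GM} S. Gyger and Ph. A. Martin, {\em Lifetimes of impurity states in crossed magnetic and electric fields}, J. Math. Phys. {\bf 40} (1999), 3275--3282; arXiv:cond-mat/9812340.

\bibitem{HS} E. Harrell and B. Simon, {\em The mathematical theory of resonances whose widths are exponentially small}, Duke Math. J. {\bf 47} (1980), 845--902.

\bibitem{He} I. W. Herbst, {\em Dilation analyticity in constant electric field. I. The two body problem}, Comm. Math. Phys. {\bf 64} (1979), 279--298.

\bibitem{Ho} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.

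\bibitem{KY} K. Kameoka and N. Yoshida, {\em Semiclassical shape resonances for magnetic Stark Hamiltonians}, arXiv:2603.27196.

\bibitem{Kr} D. Kressner, {\em A block Newton method for nonlinear eigenvalue problems}, Numer. Math. {\bf 114} (2009), 355--372.

\bibitem{MR} M. Melgaard and G. Rozenblum, {\em Eigenvalue asymptotics for weakly perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full rank}, Comm. Partial Differential Equations {\bf 28} (2003), 697--736.

\bibitem{RW} G. D. Raikov and S. Warzel, {\em Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. {\bf 14} (2002), 1051--1072.

\bibitem{Th} S. Thangavelu, {\em Lectures on Hermite and Laguerre Expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\end{thebibliography}
}

\end{document}
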